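\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cyl}{\omega_{\mathrm{cyl}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gromov--Hausdorff convergence of the $J$-flow]{The $J$-flow on K\"ahler surfaces: Gromov--Hausdorff convergence in the boundary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a compact K\"ahler surface every solution of the $J$-flow with bounded potentials converges in the Gromov--Hausdorff sense to the metric completion of the singular critical metric, and that this completion is homeomorphic to the surface. This includes the boundary case of Fang--Lai--Song--Weinkove, with no symmetry assumption. We also determine the potentials up to an error which tends to zero uniformly, and find that they need not converge uniformly. The main tool is a second order estimate with respect to a cylindrical metric.
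\end{abstract}
\maketitle

\section{Introduction}

The $J$-flow deforms a K\"ahler metric within its class so as to make the trace of a second, fixed, K\"ahler metric constant. It arose in Donaldson's work on moment maps \cite{Do} and in Chen's work on the Mabuchi energy \cite{Ch1}. This paper concerns the geometry of the flow near the curves along which it becomes singular.

Let $X$ be a compact connected K\"ahler surface with K\"ahler metrics $\omega$ and $\chi$. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and write $\theta_f=\theta+dd^cf$ for a $(1,1)$ form $\theta$ and a function $f$. Given a smooth $\vp_0$ with $\chi_{\vp_0}>0$, the $J$-flow is
\begin{equation}\label{flow}
\frac{\partial\vp}{\partial t}=c-\frac{2\chi_\vp\wedge\omega}{\chi_\vp^2},\qquad \vp(0)=\vp_0,\qquad c=\frac{2[\chi]\cdot[\omega]}{[\chi]^2}.
\end{equation}
We rescale $\omega$ and $t$ so that $c=1$, and set $\alpha=\chi-\omega$. Then $[\alpha]^2=[\omega]^2>0$ and $[\alpha]\cdot[\chi]>0$. As observed in \cite{Ch1}, the equation for a stationary point is
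\begin{equation}\label{crit}
\chi_\vp^2=2\chi_\vp\wedge\omega,\qquad\text{or equivalently}\qquad \alpha_\vp^2=\omega^2 .
\end{equation}

The flow exists for all time \cite{Ch2}, and converges smoothly exactly when $[\alpha]$ is K\"ahler \cite{W1,W2,SW}. In the boundary case $[\alpha]$ is only nef. The irreducible curves $C_i$ with $[\alpha]\cdot C_i=0$ are then finite in number, and we call their union $E$. Fang, Lai, Song and Weinkove \cite{FLSW} proved that if $[\alpha]$ has a smooth nonnegative representative, then $\vp(t)$ is uniformly bounded and converges smoothly away from finitely many curves. For all nef $[\alpha]$, Murakami \cite{Mu} obtained convergence in the sense of currents. In higher dimensions, Fu--Zhang \cite{FZ} extended the $C^0$ estimate of \cite{FLSW}, and Fang--Ma \cite{FM} determined the regular set of the limit. Liu \cite{Liu} proved, for arbitrary K\"ahler classes, that the evolving metrics converge as currents, and smoothly outside a proper analytic set.

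These results do not control the distances of the evolving metrics near the singular set. The one result of this kind that we know is due to Datar, Mete and Song \cite[Theorem 1.6]{DMS}. For certain projective bundles, and metrics with Calabi symmetry, they showed that in the boundary case the flow converges in the Gromov--Hausdorff sense to the completion of its smooth limit. We prove this on surfaces without any symmetry, for every class in which the $C^0$ estimate holds.

We say that $[\alpha]$ is \emph{flat on its null curves} if
\begin{equation}\label{flat}
[\alpha]\text{ is nef, and }\ \alpha+dd^cv=0\ \text{ on }E_{\mathrm{reg}}\ \text{ for some }v\in C^0(E).
\end{equation}
By the Hodge index theorem the matrix $(C_i\cdot C_l)$ is negative definite. Its off-diagonal entries are nonnegative, so the numbers $a_i$ defined by
\[
\sum_i a_i\,C_i\cdot C_l=-[\omega]\cdot C_l\quad\text{for all }l
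\]
are positive. Let $s_i$ be a defining section of $C_i$, with a Hermitian norm $|s_i|\le1$. For each connected component $E_j$ of $E$ put
\[
\rho_j=\sum_{C_i\subset E_j}a_i\log|s_i|^2,\qquad \rho=\sum_j\rho_j .
\]
Finally, let $d_t$ be the distance function of $\chi_{\vp(t)}$.

\begin{thm}[Main Theorem]\label{main}
Assume \eqref{flat}, and let $\vp(t)$ solve \eqref{flow} with arbitrary initial data.
\begin{enumerate}
\item[(i)] $\vp(t)$ is uniformly bounded and converges in $C^\infty_{\mathrm{loc}}(X\setminus E)$ to a solution $\vp_\infty\in C^0(X)$ of \eqref{crit}.
\item[(ii)] The distance function of $(X\setminus E,\chi_{\vp_\infty})$ extends to a distance $d_\infty$ on $X$ which induces the usual topology, and
\[
d_t\longrightarrow d_\infty\quad\text{uniformly on }X\times X .
\]
In particular $(X,\chi_{\vp(t)})$ has bounded diameter and converges in the Gromov--Hausdorff sense to the metric completion of $(X\setminus E,\chi_{\vp_\infty})$.
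\item[(iii)] There are constants $b_j\ge0$, depending on the initial data, such that
\[
\vp(t)-\vp_\infty-\sum_j b_j\max\Big(\frac{\rho_j}{t},-1\Big)\longrightarrow0\quad\text{uniformly on }X .
\]
\end{enumerate}
Conversely, if \eqref{flat} fails, then every solution satisfies $\inf_X\vp(t)\le C-\delta\log t$ for $t\ge1$, with some $\delta>0$.
\end{thm}

A nonnegative representative of $[\alpha]$ vanishes on each $C_i$, so the hypothesis of \cite{FLSW} implies \eqref{flat}. In general, $\alpha+dd^cv=0$ can be solved on the normalization of each $C_i$, uniquely up to a constant. Condition \eqref{flat} asks that the constants can be matched at the singular points of $E$. This is automatic if the configuration of curves has no cycles. It therefore holds for the nef and big classes on ruled surfaces in \cite{Ko,Zh}, which have no smooth nonnegative representative. Every nef and big class does occur as $[\alpha]$: take $[\omega]^2=[\alpha]^2$ and $[\chi]=[\alpha]+[\omega]$.

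The substance of the theorem is in (ii) and (iii). The local convergence of the metrics in (i) is contained in \cite{Liu}. For nonnegative classes the continuity of the limit is treated in \cite{Q,DZZ}; see also \cite{DV} for logarithmic moduli of continuity. We prove (i) in full because we need quantitative versions of it.

\begin{cor}\label{cor}
Assume \eqref{flat} and $E\neq\emptyset$. There are initial data for which all the $b_j$ are arbitrarily large. For such data $\vp(t)$ does not converge uniformly, and is not equicontinuous.
\end{cor}

This is the main difficulty in (ii). The diameter estimates of \cite{Li,GGZ,Vu} require a uniform modulus of continuity for the potentials. Those of \cite{GPSS} require a bound on the volume forms which would imply one \cite{GPTW}. We use instead the precise shape of the error term in (iii). It is piecewise linear in logarithmic coordinates, and for that reason contributes no length in the limit.

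The proof of (iii) rests on the following estimate. Let $\pi:\tilde X\to X$ be a composition of blow-ups over the singular points of $E$ such that $D=\pi^{-1}(E)=\bigcup D_k$ has simple normal crossings. We identify $\tilde X\setminus D$ with $X\setminus E$. Fix a K\"ahler metric $\tilde\omega$ on $\tilde X$ and defining sections $\sigma_k$ of the $D_k$, with Hermitian norms. Put $\sigma=\prod|\sigma_k|$ and
\[
\cyl=\tilde\omega+\frac{\sqrt{-1}}{2\pi}\sum_k\partial\log|\sigma_k|^2\wedge\bar\partial\log|\sigma_k|^2 .
\]

\begin{thm}\label{second}
Assume \eqref{flat}. For every $\eta>0$ there is a constant $C_\eta$ such that $\chi_{\vp(t)}\le C_\eta\,\sigma^{-\eta}\,\cyl$ on $X\setminus E$ for all $t\ge0$.
\end{thm}

The estimate of Song--Weinkove \cite{SW} allows a pole of large order along $E$. For us it is essential that $\eta$ can be taken arbitrarily small.

Section \ref{s:c0} contains the $C^0$ estimate, its converse and the local convergence. Theorem \ref{second} is proved in Section \ref{s:c2} and applied to the potentials in Section \ref{s:pot}. In Section \ref{s:main} we estimate distances and finish the proofs. Section \ref{s:q} lists some problems that we leave open.

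\section{The $C^0$ Estimate}\label{s:c0}

We will use the following known results.

\begin{thm}\label{known}
Let $(Y,\omega_Y)$ be a compact K\"ahler surface and $\theta$ a smooth closed real $(1,1)$ form.
\begin{enumerate}
\item[(a)] \cite{Bu,La} If $[\theta]^2>0$, $[\theta]\cdot[\omega_Y]>0$ and $[\theta]\cdot\Gamma>0$ for every irreducible curve $\Gamma$, then $[\theta]$ is K\"ahler.
\item[(b)] \cite{DP,CT2} If $\theta$ has positive integral on each irreducible component of a compact curve, then $\theta_f>0$ near that curve for some smooth $f$.
\item[(c)] \cite{CT1} Suppose $[\theta]$ is nef and $[\theta]^2>0$. Let $Z$ be the union of the curves on which $[\theta]$ has degree zero. There is a function $\underline\psi$, smooth off $Z$ and with analytic singularities exactly along $Z$, such that $\theta_{\underline\psi}\ge\delta\omega_Y$ for some $\delta>0$.
\item[(d)] \cite{BEGZ} If in addition $[\theta]^2=[\omega_Y]^2$, there is a $\theta$-plurisubharmonic function $\psi$ which is smooth and solves $\theta_\psi^2=\omega_Y^2$ off $Z$. Every $\theta$-plurisubharmonic function is at most $\psi$ plus a constant.
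\end{enumerate}
\end{thm}

Constants are independent of $t$ but may depend on $\vp_0$. For a form $\theta=\frac{\sqrt{-1}}{2\pi}\theta_{i\bar j}dz^i\wedge d\bar z^j$ and a $(1,0)$ vector $\xi$ we write $\theta(\xi)=\theta_{i\bar j}\xi^i\bar\xi^j$. Let $\mu_1\le\mu_2$ be the eigenvalues of $\chi_\vp$ with respect to $\omega$. Then
\begin{equation}\label{dir}
\dot\vp=1-\frac1{\mu_1}-\frac1{\mu_2}<1-\frac{\omega(\xi)}{\chi_\vp(\xi)}\quad\text{for all }\xi\ne0 .
\end{equation}
In an $\omega$-unitary frame which diagonalizes $\chi_\vp$, put $\Lambda\theta=\sum\mu_i^{-2}\theta_{i\bar i}$. The linearized operator is $L=\Lambda\,dd^c$, and $(\partial_t-L)\dot\vp=0$. Hence $\dot\vp$ stays between its initial bounds, as in \cite{Ch2}, and
\begin{equation}\label{mu1}
C^{-1}\le\mu_1\le C,\qquad C^{-1}\le\Lambda\omega\le C .
\end{equation}

The next lemma is a form of the computation in \cite{Ch2,W1}.

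\begin{lem}\label{bochner}
If $\xi$ is a nonvanishing local holomorphic vector field, then
\[
(\partial_t-L)\log\chi_\vp(\xi)\le C\,\omega(\xi)/\chi_\vp(\xi),
\]
with $C$ independent of $\xi$.
\end{lem}

\begin{proof}
Take normal coordinates for $\omega$ in which $\chi_\vp=(\chi_{i\bar j})$ is diagonal at the given point. Let the index $\xi$ denote contraction with the value of $\xi$ at that point. Differentiating the flow twice, and using \eqref{mu1} and the K\"ahler condition, we get
\[
\partial_t\chi_{\xi\bar\xi}\le\sum_i\frac{\partial_i\partial_{\bar i}\chi_{\xi\bar\xi}}{\mu_i^2}-\sum_{i,p}\frac{|\partial_i\chi_{\xi\bar p}|^2+|\partial_p\chi_{\xi\bar i}|^2}{\mu_i^2\mu_p}+C\omega(\xi)
\le-\sum_i\frac{R_{i\bar i\xi\bar\xi}}{\mu_i^2}+C\omega(\xi),
\]
where $R$ is the curvature of $\chi_\vp$. As $\xi$ is holomorphic, $\partial_i\partial_{\bar i}\log\chi_\vp(\xi)\ge-R_{i\bar i\xi\bar\xi}/\chi_\vp(\xi)$.
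\end{proof}

Let $N$ be the largest eigenvalue of $\chi_\vp$ with respect to a fixed Hermitian metric $g$. At a given point and time, extend a corresponding eigenvector to a holomorphic vector field $\xi$. Then $\log(\chi_\vp(\xi)/g(\xi))$ touches $\log N$ from below. So in maximum principle arguments we may use
\begin{equation}\label{logN}
(\partial_t-L)\log N\le C\,\frac{\omega(\xi)}{\chi_\vp(\xi)}+L\log g(\xi).
\end{equation}
For $g=\omega$ and $\xi$ constant in normal coordinates, this gives
\begin{equation}\label{exp}
(\partial_t-L)\log\mu_2\le C,\qquad\text{and hence}\qquad \mu_2\le Ce^{Ct}.
\end{equation}

We now restrict the flow to a curve.

\begin{lem}\label{curve}
Let $\Gamma\subset X$ be an irreducible curve with normalization $\hat\Gamma$. Write $\chi_\vp=\mu\,\omega$ on $\Gamma_{\mathrm{reg}}$, and put $\mathcal D_\Gamma(t)=\int_\Gamma\mu^{-1}(\mu-1)^2\omega$. Then
\begin{equation}\label{diss}
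\frac d{dt}\int_\Gamma\vp\,\omega\le[\alpha]\cdot\Gamma-\mathcal D_\Gamma .
\end{equation}
If $\alpha+dd^cv_\Gamma=0$ on $\hat\Gamma$, then for $t\ge1$
\begin{equation}\label{osc}
\osc_{\hat\Gamma}(\vp-v_\Gamma)\le C\big(\sqrt{\mathcal D_\Gamma}+t\,\mathcal D_\Gamma+e^{-t}\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dir}, $\dot\vp\le1-\mu^{-1}=(\mu-1)-\mu^{-1}(\mu-1)^2$, which gives \eqref{diss}.

Up to a constant, $(\vp-v_\Gamma)(x)=\int G_x\,(\mu-1)\,\omega$, where $G_x$ is the Green function of a fixed metric on $\hat\Gamma$. By the Cauchy--Schwarz inequality, the set $\{\mu\le2\}$ contributes at most $C\sqrt{\mathcal D_\Gamma}$. By \eqref{exp}, the disc of radius $e^{-At}$ about $x$ contributes at most $Ce^{-t}$, for a large fixed $A$. Elsewhere $|G_x|\le Ct$ and $0<\mu-1\le2\mu^{-1}(\mu-1)^2$.
\end{proof}

\begin{prop}\label{converse}
If \eqref{flat} fails, then $\inf_X\vp(t)\le C-\delta\log t$ for $t\geq 1$.
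\end{prop}

\begin{proof}
If $[\alpha]\cdot\Gamma<0$ for some curve $\Gamma$, this follows from \eqref{diss}. Otherwise $[\alpha]$ is nef, by Theorem \ref{known}(a) applied to $\alpha+\ve\chi$. Choose $v_{C_i}$ as in Lemma \ref{curve}. The requirement that the functions $v_{C_i}+c_i$ agree over each singular point of $E$ is a finite linear system for the constants $c_i$. It has no solution, so it has no arbitrarily good approximate solutions. Since $\vp(t)$ is single valued on $E$, it follows that $\max_i\osc(\vp-v_{C_i})$ has a positive lower bound. By \eqref{osc}, $\sum_i\mathcal D_{C_i}\ge\delta/t$ for large $t$. Now integrate \eqref{diss}.
\end{proof}

\emph{From now on we assume \eqref{flat}.} We may also assume $E\neq\emptyset$. Differential inequalities stated near $E$ or $D$ are meant to hold off these curves.

We need several barriers. Off $E$, the form $dd^c\rho$ agrees with a smooth closed form on $X$ whose integral over $C_l$ is $[\omega]\cdot C_l$. So for each $\eta\in(0,1)$, Theorem \ref{known}(b) gives functions $\rho^\pm\le0$, with $\rho^\pm-\rho\in C^\infty(X)$, such that
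\begin{equation}\label{rhopm}
dd^c\rho^-\ge(1-\eta)\omega,\qquad dd^c\rho^+\le(1+\eta)\omega\qquad\text{near }E .
\end{equation}
The same construction on $\tilde X$ gives a function $\tilde\rho$, equal to $\sum c_k\log|\sigma_k|^2$ plus a smooth function, with all $c_k>0$ and $dd^c\tilde\rho\ge2\tilde\omega$ near $D$. Bounded barriers similar to the following one appear in \cite{GP,DZZ}.

\begin{lem}\label{barrier}
For each $\gamma\in(0,1)$ there is a function $\beta_\gamma$, smooth off $D$, such that $0\le\beta_\gamma\le C\sigma^\kappa$ for some $\kappa>0$, and $dd^c\beta_\gamma\ge\sigma^\gamma\cyl$ near $D$.
\end{lem}

\begin{proof}
Put $f_0=\tilde\rho$ and $f_k=\tilde\rho+\delta\log|\sigma_k|^2$, with $\delta>0$ so small that $dd^cf_k\ge\tilde\omega$ near $D$. Let $\beta_\gamma=\sum_{k\ge0}e^{\ve f_k}$. Since $\delta\,\partial\log|\sigma_k|^2=\partial f_k-\partial f_0$, we have
\[
dd^c\beta_\gamma=\sum_{k\ge0}e^{\ve f_k}\Big(\ve\,dd^cf_k+\ve^2\frac{\sqrt{-1}}{2\pi}\partial f_k\wedge\bar\partial f_k\Big)\ge c_\ve\,\sigma^{C\ve}\cyl ,
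\]
where $c_\ve>0$ and $C$ is independent of $\ve$. Take $C\ve<\gamma$ and shrink the neighborhood.
\end{proof}

The pullback of the function $v$ in \eqref{flat} is continuous on $D$. It is smooth on each $D_k$, by the removable singularity theorem for harmonic functions. So it extends to a smooth function $v$ on $\tilde X$, which descends to a continuous function on $X$. The form $\alpha_v$ restricts to zero on each $D_k$. Evaluate it on the frame $z_1\partial_1,z_2\partial_2$ where $D=\{z_1z_2=0\}$, and on $z_1\partial_1,\partial_2$ where $D=\{z_1=0\}$. This gives $\pm\alpha_v\le C\sigma\cyl$. In the same way $\omega^2\le C\sigma^2\cyl^2$. Thus $\beta=\beta_{1/2}$ satisfies
\begin{equation}\label{beta}
\pm\alpha_v\le\tfrac12dd^c\beta,\qquad\big(\tfrac12dd^c\beta\big)^2\ge16\,\omega^2\qquad\text{near }E .
\end{equation}

Let $\underline\psi$ and $\psi$ be given by Theorem \ref{known} for the form $\alpha$ on $(X,\omega)$, and put
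\[
u=\vp-\psi .
\]
As in \cite{FLSW}, we estimate $\vp$ by comparing it with $\psi$, using Tsuji's trick \cite{Ts}.

\begin{prop}\label{c0}
We have $|\psi|\le C$, $|\vp|\le C$ and $|\dot\vp|\le Ct^{-1/2}$. All derivatives of $\vp$ are uniformly bounded on compact subsets of $X\setminus E$.
\end{prop}

\begin{proof}
Take a neighborhood of $E$ on whose closure \eqref{beta} holds. For large $C$, the function $\max(v+\beta-C,\underline\psi)$ equals $\underline\psi$ near its boundary. It therefore extends to a bounded $\alpha$-plurisubharmonic function on $X$. Hence $\psi$ is bounded.

Let $L_\psi$ be the linearized operator at $\chi_\psi$, for which \eqref{mu1} also holds. On $X\setminus E$,
\begin{equation}\label{ueq}
(\partial_t-L_\psi)u\le0,\qquad(\partial_t-L)u=1-2\tr_{\chi_\vp}\omega+\Lambda\chi_\psi\ge\dot\vp^2 .
\end{equation}
The first inequality is the concavity of the right side of \eqref{flow} in $\chi_\vp$. The second follows from $\tr_{\chi_\psi}\omega=1$ and the Cauchy--Schwarz inequality $(\tr_{\chi_\vp}\omega)^2\le\Lambda\chi_\psi\cdot\tr_{\chi_\psi}\omega$.

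The maximum principle holds on $X\setminus E$ for subsolutions of either operator which are bounded on finite time intervals. Indeed $L\rho$ and $L_\psi\rho$ are bounded, so we can add $\ve(\rho-Ct)$ and let $\ve\to0$. Applying it to $u$, $-u$ and $t\dot\vp^2-u$ gives the bounds on $\vp$ and $\dot\vp$.

For the last assertion we follow \cite{SW}. We have
\[
(\partial_t-L)(\vp-\underline\psi)\ge1-2\sum\mu_i^{-1}+(1+\delta)\sum\mu_i^{-2}\ge\delta\Lambda\omega-2\mu_2^{-1}.
\]
By \eqref{mu1} and \eqref{exp}, if $A$ is large then $\mu_2$ is bounded at a maximum of $\log\mu_2-A(\vp-\underline\psi)$. Hence $\mu_2\le Ce^{-A\underline\psi}$. The flow is thus uniformly parabolic on compact subsets of $X\setminus E$, and the local Evans--Krylov and Schauder estimates apply, as in \cite{SW,FLSW}.
\end{proof}

The functional $\mathcal I(\vp)=\frac13\int_X\vp(\chi_\vp^2+\chi_\vp\wedge\chi+\chi^2)$ is constant along the flow. We normalize $\psi$ by $\mathcal I(\psi)=\mathcal I(\vp_0)$.

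\begin{prop}\label{rate}
For $t\ge1$ we have $|u|\le Ct^{-1/12}+C|\rho|/t$. In particular $\vp(t)$ converges to $\vp_\infty=\psi$ in $C^\infty_{\mathrm{loc}}(X\setminus E)$.
\end{prop}

\begin{proof}
Put $\lambda=t^{-1/2}$. Then $\alpha_\vp\ge-C\lambda\omega$ by \eqref{dir}, and $\alpha_\vp^2-\alpha_\psi^2=\dot\vp\,\chi_\vp^2$. Integration by parts, which is valid for bounded potentials, gives
\[
\int_Xdu\wedge d^cu\wedge(\alpha_\vp+\alpha_\psi)=-\int_Xu\,\dot\vp\,\chi_\vp^2\le C\lambda,\qquad\int_Xdu\wedge d^cu\wedge\omega\le C .
\]
So $\int_Xdu\wedge d^cu\wedge\alpha_\psi\le C\lambda$.

Fix a neighborhood $U$ of $E$ on which \eqref{rhopm} holds with $\eta=1/2$. Apply the Poincar\'e inequality on a connected smooth domain which contains $X\setminus U$ and is relatively compact in $X\setminus E$. There $u$ is within $C\lambda^{1/2}$ of a constant $k(t)$ in $L^2$, and its gradient is bounded. Hence $|u-k(t)|\le C\lambda^{1/6}$ on $X\setminus U$.

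On $U$ we have $L\rho^-\geq\delta$ and $L_\psi\rho^-\ge\delta$ for some $\delta>0$. By \eqref{ueq}, $L_\psi u\ge-C\lambda$ and $Lu\le C\lambda$. So for large $A$ neither of $\pm u+A\lambda\rho^-$ has a maximum in $U$, and
\[
|u-k(t)|\le C\lambda^{1/6}+C\lambda|\rho|\quad\text{on }X .
\]
Our normalization says that $\int u\,d\nu=0$, where $\nu=\chi_\vp^2+\chi_\vp\wedge\chi_\psi+\chi_\psi^2$. The Chern--Levine--Nirenberg inequality (see \cite{GZ}) gives $\int|\rho|\,d\nu\le C$. Therefore $|k(t)|\le C\lambda^{1/6}$, and $|u|\le Ct^{-1/12}$ on $X\setminus U$.

Finally fix $T$, and consider $\pm u+\frac AT(\rho^-+\delta(t-T))$ on $U\times[T/2,T]$. These are subsolutions of $\partial_t-L_\psi$ and $\partial_t-L$ respectively. For a large fixed $A$ they are at most $CT^{-1/12}$ on the parabolic boundary, and so also at $t=T$.
\end{proof}

\section{The Second Order Estimate}\label{s:c2}

We compare $\chi_\vp$ with a conical metric of angle $2\pi\eta$ along $D$. As in Guenancia--P\u aun \cite{GP}, a bounded barrier absorbs the unbounded part of its curvature. The new point is that the barrier also absorbs the curvature in the directions tangent to $D$. What remains is of size $\eta$.

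\begin{proof}[Proof of Theorem \ref{second}]
Let $0<\eta<1/2$. The statement does not depend on the norms of the $\sigma_k$. We choose them so that each node of $D$ has a chart in which the two branches have norms $|z_1|$ and $|z_2|$. Cover the rest of $D$ by finitely many charts which stay away from the nodes, and in which $D=D_k=\{z_1=0\}$. On the two kinds of chart take the metrics
\[
|z_1|^{2\eta}\Big|\frac{dz_1}{z_1}\Big|^2+|z_2|^{2\eta}\Big|\frac{dz_2}{z_2}\Big|^2\qquad\text{and}\qquad|\sigma_k|^{2\eta}\Big|\frac{dz_1}{z_1}\Big|^2+|dz_2|^2 .
\]
Patch them by a smooth partition of unity to get a Hermitian metric $g$ near $D$. Then $\tilde\omega\le Cg$ and $g\le C\cyl$. Let $N$ be the largest eigenvalue of $\chi_\vp$ with respect to $g$. We claim that near $D$, wherever $N\ge1$,
\begin{equation}\label{claim}
(\partial_t-L)\log N\le C_1\eta\,\Lambda\tilde\omega+C_\eta\big(N^{-1}+\sigma^\eta\Lambda\cyl\big),
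\end{equation}
with $C_1$ independent of $\eta$.

The first term on the right of \eqref{logN} is at most $C/N$. Near a node $g$ is flat, and we extend the eigenvector so that $g(\xi)$ is constant. It remains to work in finitely many small charts $(w,z)$ in which $D=D_k=\{w=0\}$ and $|\sigma_k|^2=|w|^2e^{-\phi}$.

Using a local branch of $w^\eta$, put $e_1=w^{1-\eta}\partial_w$ and $e_2=\partial_z$. Extend the eigenvector as $\xi=ae_1+be_2$, with constants $|a|^2+|b|^2=1$. In each chart used to define $g$, label the coordinates so that $D_k=\{z_1=0\}$. Then $dz_1/z_1-dw/w$ is holomorphic, and $\partial z_2/\partial z\ne0$ on $D_k$. It follows that
\begin{equation}\label{gxi}
g(\xi)=e^{-\eta\phi}\big(|a|^2+B|b|^2+R\big).
\end{equation}
Here $B$ is a smooth positive function. The remainder $R$ is a Hermitian form in $(a,b)$ whose coefficients are finite sums of terms $w^p\bar w^q$ times a smooth function, with $p+q\ge\eta$. So $R$, and its first two derivatives along $w\partial_w$, $\partial_z$ and their conjugates, are $O(|w|^\eta)$. Consequently
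\[
dd^c\log g(\xi)\le-\eta\,dd^c\phi+C_\eta\big(|b|^2\tilde\omega+|w|^\eta\cyl\big).
\]
For a $(1,0)$ form $\zeta$ write $\|\zeta\|^2=\sum\mu_i^{-2}|\zeta_i|^2$, in the frame used to define $\Lambda$. Since $dd^c\phi$ is a fixed smooth form, we obtain
\begin{equation}\label{Lg}
L\log g(\xi)\le C_1\eta\,\Lambda\tilde\omega+C_\eta\big(|b|^2\|dz\|^2+|w|^\eta\Lambda\cyl\big).
\end{equation}

To bound $|b|^2\|dz\|^2$ we use that $\xi$ is an eigenvector. At the given point, the form $\zeta=g(\cdot,\bar\xi)$ equals $N^{-1}\chi_\vp(\cdot,\bar\xi)$. Hence $\|\zeta\|^2=N^{-2}\omega(\xi)\le CN^{-2}$. On the other hand, by \eqref{gxi},
\[
\zeta=\zeta(e_1)\,w^\eta\frac{dw}w+\zeta(e_2)\,dz,\qquad\zeta(e_1)=O(1),\qquad\zeta(e_2)=e^{-\eta\phi}B\,\bar b+O(|w|^\eta).
\]
Thus $|b|^2\|dz\|^2\le C_\eta(N^{-2}+|w|^{2\eta}\Lambda\cyl)$. Together with \eqref{Lg} this proves \eqref{claim}.

Now let $Q=\log N+(C_1+1)\eta\tilde\rho+\beta_{\eta/2}$. By \eqref{claim} and Lemma \ref{barrier}, there is a neighborhood $U_\eta$ of $D$ in which
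\[
(\partial_t-L)Q\le C_\eta N^{-1}-\eta\,\Lambda\tilde\omega\qquad\text{wherever }N\ge1 .
\]
By \eqref{mu1}, $\Lambda\tilde\omega\ge C^{-1}$. So $N\le C_\eta$ at an interior maximum of $Q$ on $U_\eta\times[0,T]$. On this time interval $N$ is bounded, so $Q\to-\infty$ along $D$. Also $Q$ is bounded above at $t=0$, and on $\partial U_\eta$ by Proposition \ref{c0}. Hence $Q\le C_\eta$, independently of $T$. This gives $\chi_\vp\le C_\eta\sigma^{-C_2\eta}\cyl$ on $U_\eta$, with $C_2$ independent of $\eta$. Outside $U_\eta$ we use Proposition \ref{c0}. As $\eta$ is arbitrary, the theorem follows.
\end{proof}

We use Theorem \ref{second} to show that, near $D$, the potentials cannot be much smaller than they are on $D$. In the next lemma, and in Lemma \ref{hull}, balls and distances refer to $\tilde\omega$.

\begin{lem}\label{thin}
Let $f$ be $\vp(t)-v$ or $\psi-v$, and let $0<\eta<1/2$. Suppose that $0<r=\dist(x,D)\le r_\eta$, and let $y\in D$ be nearest to $x$. Then
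\[
\sup_{B(y,r)}f\le f(x)+5\eta\,\osc_{B(x,\sqrt r)}f+C_\eta r^\eta .
\]
The constants $r_\eta>0$ and $C_\eta$ do not depend on $t$.
\end{lem}

\begin{proof}
On $B(x,r/2)$ we have $\sigma\ge r^2/C$ and $\cyl\le Cr^{-2}\tilde\omega$. Theorem \ref{second}, which passes to the limit $\psi$, gives $|\Delta_{\tilde\omega}f|\le C_\eta r^{-2-\eta}$ there. As $f$ is bounded, $|\nabla f|\le C_\eta r^{-1-\eta}$ on $B(x,r/4)$.

In coordinates centered at $x$, the function $f+C|z|^2$ is plurisubharmonic. So its supremum $S(\tau)$ over $\{|z|\le\tau\}$ is convex in $\log\tau$. Take $\tau_0=r^{1+2\eta}$, $\tau_1=Cr$ and $\tau_2=\sqrt r/C$. Then $S(\tau_0)\le f(x)+C_\eta r^\eta$, and for small $r$
\[
S(\tau_1)-S(\tau_0)\le\frac{\log(\tau_1/\tau_0)}{\log(\tau_2/\tau_0)}\big(S(\tau_2)-S(\tau_0)\big)\le5\eta\big(\osc_{B(x,\sqrt r)}f+Cr\big).\qedhere
\]
\end{proof}

\section{The Potentials near the Null Curves}\label{s:pot}

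The arguments of this section are local around one connected component of $E$. We denote that component by $E$, and its preimage by $D$. We begin with a maximum principle.

\begin{lem}\label{hull}
Let $p$ be a bounded plurisubharmonic function near $D$, with $p=0$ on $D$. There is $K\ge1$, depending only on $(\tilde X,\tilde\omega,D)$, such that for all small $r$ and all $y\in D$,
\[
\sup_{\{\dist(\cdot,D)\le r^K\}}p\le\sup_{B(y,r)}p .
\]
\end{lem}

\begin{proof}
It suffices to prove this with $D$ replaced by a component $D_k$ containing $y$. We then pass from one component to the next through the nodes.

Let $\mathrm{pr}$ be the nearest point projection onto $D_k$. Let $G$ be the Green function of $D_k$ with pole $y$, so that $dd^cG=-\tilde\omega/\int_{D_k}\tilde\omega$ away from $y$. Uniformly in $y$, we have $G=\log\dist(\cdot,y)^2+O(1)$ and $|\nabla^mG|\le C\dist(\cdot,y)^{-m}$ for $1\le m\le3$. For a large constant $A$ put $K=2A+10$ and
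\[
\Phi=\log|\sigma_k|^2+A\,G\circ\mathrm{pr},\qquad\Omega=\{\dist(\mathrm{pr}(\cdot),y)>r/2,\ \ \Phi<K\log r\}.
\]
On $\Omega$ we have $|\sigma_k|\le Cr^5$. In coordinates with $D_k=\{w=0\}$, the kernel of $\partial\Phi$ at a point of $\Omega\setminus D_k$ is therefore spanned by a vector $\xi=\partial_z+O(r^4)\partial_w$. If $R_k$ is the curvature form of $|\sigma_k|^2$, then
\[
dd^c\Phi(\xi)=-R_k(\partial_z)-A\,\frac{\tilde\omega(\partial_z)}{\int_{D_k}\tilde\omega}+O(r^2).
\]
This is negative if $A$ is fixed large enough and $r$ is small.

It follows that $p-\ve/(K\log r-\Phi)$ has no local maximum in $\Omega\setminus D_k$, since it is strictly subharmonic on a small disc in the direction $\xi$. It vanishes on $D_k$, and tends to $-\infty$ where $\Phi\to K\log r$. The rest of $\partial\Omega$ lies in $B(y,r)$. Letting $\ve\to0$ gives $\sup_\Omega p\le\sup_{B(y,r)}p$. Finally, $\Omega\cup B(y,r)$ contains $\{\dist(\cdot,D_k)\le r^K\}$.
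\end{proof}

By \eqref{beta}, the bounded function $p=\psi-v+\beta$ is plurisubharmonic near $D$, and hence constant on $D$. Adding a constant to $v$ near $D$, we assume that $p=0$ on $D$. Thus
\begin{equation}\label{psiv}
\psi=v\quad\text{on }E .
\end{equation}

\begin{prop}\label{modulus}
For every $q>0$ we have $|\psi(x)-\psi(x')|\le C_q|\log d_\omega(x,x')|^{-q}$ whenever $d_\omega(x,x')\le1/2$.
\end{prop}

\begin{proof}
Let $m(r)$ be the supremum of $|p|$ over $\{\dist(\cdot,D)\le r\}$. With $x,y,r$ as in Lemma \ref{thin}, we have
\begin{equation}\label{err}
\sup_{B(y,r)}p\le p(x)+e(r),\qquad e(r)=10\eta\,m(2\sqrt r)+C_\eta r^{\kappa},
\end{equation}
for some $\kappa=\kappa(\eta)>0$. Since $p(y)=0$ and $e$ is nondecreasing, $p\ge-e(r)$ on $\{\dist(\cdot,D)\le r\}$.

For an upper bound, consider $\psi-v-\beta-\ve\tilde\rho$, which tends to $+\infty$ along $D$. It has no local minimum near $D$. At such a point we would have $\alpha_\psi\ge\frac12dd^c\beta$, contradicting \eqref{beta} and $\alpha_\psi^2=\omega^2$. Letting $\ve\to0$, we get
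\[
\min_{\{\dist(\cdot,D)=r\}}(p-2\beta)\le\inf_{\{0<\dist(\cdot,D)<r\}}(p-2\beta)\le0 ,
\]
where the last step uses upper semicontinuity. So, after adjusting $C_\eta$ and $\kappa$, some point $x$ at distance $r$ from $D$ has $p(x)\le e(r)$. By \eqref{err} and Lemma \ref{hull}, $p\le2e(r)$ on $\{\dist(\cdot,D)\le r^K\}$. Thus, for small $r$,
\[
m(r^K)\le20\eta\,m(r^{1/3})+C_\eta r^\kappa .
\]
Choose $\eta$ with $20\eta(3K)^q=1/2$. Then $h(R)=R^qm(e^{-R})$ satisfies $h(3KR)\le\frac12h(R)+C$ for large $R$, so it is bounded. Hence $m(r)\le C_q|\log r|^{-q}$.

By \L ojasiewicz's inequality, each of $\dist(\cdot,D)$ and $d_\omega(\cdot,E)$ is bounded by a multiple of a positive power of the other. The differential of $\pi^{-1}$ has at most polynomial growth. So near $E$ we have, for some $n\geq1$,
\[
|\psi-v|\le C_q|\log d_\omega(\cdot,E)|^{-q},\qquad|\nabla(\psi-v)|_\omega\le C\,d_\omega(\cdot,E)^{-n}.
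\]
Use the first bound if $d_\omega(x,E)\le d_\omega(x,x')^{1/2n}$, and the second otherwise. This gives the stated modulus for $\psi-v$. The function $v$ is smooth on $\tilde X$ and constant on the fibers of $\pi$. The same argument, with the finitely many blown-up points in place of $E$, shows that $v$ is H\"older continuous on $X$.
\end{proof}

In particular $u$ is continuous on $X$. We can now find its asymptotic profile.

\begin{prop}\label{profile}
There is $b\ge0$ such that $u-b\max(\rho/t,-1)\to0$ uniformly near $E$.
\end{prop}

\begin{proof}
\emph{Step 1: the value on $E$.} Fix a small closed neighborhood $U$ of $E$, and put $m(t)=\min_Uu(t)$. By \eqref{ueq} and Proposition \ref{rate},
\[
\min\big(m(t_0),-Ct_0^{-1/12}\big)\le m(t)\le Ct^{-1/12}\qquad\text{for }t\ge t_0\ge1 .
\]
So $m(t)$ converges to a limit $-b\le0$.

Let $\delta>0$. By Lemma \ref{thin}, the $C^0$ estimate and the continuity of $\psi-v$, there is a closed neighborhood $V$ of $E$, inside the interior of $U$, on which $u\ge\min_Eu-\delta$ for all $t$. On the closure of $U\setminus V$, which meets $V$, we have $u\to0$ uniformly. Hence $m(t)\ge\min_Eu-\delta-o(1)$, and so $\min_Eu\to-b$.

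By \eqref{diss} and the $C^0$ estimate, $\sum_i\mathcal D_{C_i}$ is integrable in time. So $t\sum_i\mathcal D_{C_i}(t)\to0$ along a sequence $t_k\to\infty$. Since $E$ is connected, \eqref{osc} and \eqref{psiv} give
\begin{equation}\label{onE}
u(t_k)\to-b\quad\text{uniformly on }E .
\end{equation}

Now fix small $\delta,\eta>0$. Take $R$ so large that \eqref{rhopm}, \eqref{beta} and $|\psi-v|+\beta\le\delta$ hold on $V=\{\rho^+\le-R\}\cap U$. Choose $t_0$ among the $t_k$ so that $u(t_0)<-b+\delta$ on $E$, and so that
\[
|u|\le\delta\ \text{ on }\partial V,\qquad u\ge-b-\delta\ \text{ on }V\qquad\text{for all }t\ge t_0 .
\]
Let $T$ be much larger than $t_0$.

\emph{Step 2: the lower bound.} We may assume $b>0$. On $V\times[t_0,T]$ put
\[
\underline\vp=v+\beta+\ve\big(\rho^-+(1-2\eta)(t-T)\big)-2\delta,\qquad\ve=\frac b{(1-2\eta)(T-t_0)} .
\]
Then $\underline\vp\le\vp$ on the parabolic boundary, and $\underline\vp\to-\infty$ along $E$. With $\ve'=(1-\eta)\ve\le1$ we have $\chi_{\underline\vp}\ge(1+\ve')\omega+\frac12dd^c\beta$. For positive numbers with $xy\ge1$ one has $\frac1{1+x}+\frac1{1+y}\le1$. So by \eqref{beta}, for large $T$,
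\[
1-\tr_{\chi_{\underline\vp}}\omega\ge1-\frac1{1+\ve'}>(1-2\eta)\ve=\partial_t\underline\vp .
\]
The maximum principle gives $\underline\vp\le\vp$. Therefore, on $V$,
\begin{equation}\label{lower}
u(T)\ge b\max\Big(\frac{\rho^-}{(1-2\eta)(T-t_0)},-1\Big)-3\delta .
\end{equation}

\emph{Step 3: the upper bound.} Put $h=\vp-v+\beta$. On $V$ we have $|h-u|\le\delta$ and
\begin{equation}\label{ddh}
dd^ch\ge\chi_\vp-\omega+\tfrac12dd^c\beta .
\end{equation}
Choose $R_0>R$ with $h(t_0)\le-b+2\delta$ on $\{\rho^+\le-R_0\}$, and put $R_t=R_0+1+(1+\eta)(t-t_0)$. Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,0]$ and $H\ge b+\sup|h|$ on $[1,\infty)$. For $\ve>0$ consider
\[
Q=h+\ve\rho^--H(\rho^++R_t).
\]
On the parabolic boundary of $V\times[t_0,T]$ we have $Q\le-b+2\delta$. Suppose $Q$ has a maximum elsewhere. It lies off $E$, and we choose $\xi\ne0$ there with $\partial\rho^+(\xi)=0$. From $dd^cQ(\xi)\le0$, \eqref{rhopm} and \eqref{ddh} we get $\chi_\vp(\xi)\le(1+(1+\eta)H')\,\omega(\xi)$. By \eqref{dir}, $\dot\vp<(1+\eta)H'$. Thus $\partial_tQ<0$, a contradiction. Letting $\ve\to0$,
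\[
h(T)\le-b+2\delta\quad\text{on }\{\rho^+\le-R_T\}.
\]

On the remaining region $\{-R_T\le\rho^+\le-R\}$ consider $h(T)-b\,(\rho^++R)/(R_T-R)$. It is at most $2\delta$ on the boundary. For large $T$ its $dd^c$ is at least $\frac12dd^c\beta-3\omega$, which has a positive eigenvalue by \eqref{beta}. So it has no interior maximum. Therefore, on $V$,
\begin{equation}\label{upper}
u(T)\le b\max\Big(\frac{\rho^++R}{R_T-R},-1\Big)+3\delta .
\end{equation}

The functions $\rho^\pm-\rho$ are bounded, and outside $V$ both $u(T)$ and $\rho/T$ tend to zero uniformly. So \eqref{lower} and \eqref{upper} give
\[
\limsup_{T\to\infty}\ \sup_U\big|u(T)-b\max(\rho/T,-1)\big|\le2b\eta+3\delta .
\]
Let $\delta,\eta\to0$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

We return to the whole of $E$. Like the authors of \cite{Li,GGZ,Vu}, we bound distances in terms of potentials. We do so on holomorphic discs, by the classical length--area method. For an interval $I$, let $2I$ be the concentric interval of twice the length.

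\begin{lem}\label{length}
Let $f$ be continuous and subharmonic on a disc about $0$, and smooth off a finite set. Let $M(s)$ be its mean on $\{|w|=e^s\}$. Let $\ell(I)$ be the average over $\vartheta$ of the length of $\{e^{s+i\vartheta}:s\in I\}$ in the metric $f_{w\bar w}|dw|^2$. If $M$ is within $\delta$ of an affine function on $2I$, then $\ell(I)\le\sqrt{2\delta}$.
\end{lem}

\begin{proof}
The function $M$ is convex, so $M'$ increases by at most $8\delta/|I|$ across $I$. This increase is at least $\frac2\pi\int_I\int_0^{2\pi}f_{w\bar w}e^{2s}\,d\vartheta\,ds$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

Put $I_k=[-2^{k+1},-2^k]$, and let $d_\infty$ be the distance function of $(X\setminus E,\chi_\psi)$.

\begin{prop}\label{limit}
The function $d_\infty$ extends to a continuous distance on $X$, with $d_\infty\ge d_\omega$. Given $\ve>0$, each point of $E_{\mathrm{reg}}$ has a neighborhood $V$ such that $d_\infty\le(1+\ve)d_\omega$ on $(E\cap V)\times(E\cap V)$.
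\end{prop}

\begin{proof}
Since $\chi_\psi\ge\omega$, we have $d_\infty\ge d_\omega$. Let $x,y\notin E$ be at a small Euclidean distance $r$ in a chart, and restrict a local potential of $\chi_\psi$ to the complex line through them. For rays from $x$ or $y$, Proposition \ref{modulus} and Lemma \ref{length} give $\ell(I_k)\le C2^{-k}$. So the rays of Euclidean length $r$ have average $\chi_\psi$-length at most $C/|\log r|$, and almost all of them miss $E$.

Choose such a ray from each of $x$ and $y$, on the same side of the segment $[x,y]$ and at an angle between $\pi/6$ and $\pi/3$ with it. We can take their lengths to be at most $C'/|\log r|$. The two rays meet, so $d_\infty(x,y)\le2C'/|\log r|$. This proves the first assertion.

For the second, take coordinates with $E=\{w=0\}$. If $V$ is small and $x,y\in E\cap V$, the segment $[x,y]$ has $\omega$-length at most $(1+\ve)d_\omega(x,y)$. Restrict $\alpha_\psi$ to the discs $\{w=w_0\}$ and let $w_0\to0$. By continuity of $\psi$ and \eqref{psiv}, these positive forms converge weakly to $\alpha_v|_E=0$. So their masses on compact sets tend to zero. By Fubini's theorem and the Cauchy--Schwarz inequality, these discs contain translates of $[x,y]$ which converge to $[x,y]$ and whose $\alpha_\psi$-lengths tend to zero. Since $\chi_\psi=\omega+\alpha_\psi$ and $d_\infty$ is continuous, the assertion follows.
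\end{proof}

The next proposition says that no part of $X$ moves away from the region of smooth convergence.

\begin{prop}\label{dense}
For every $\ve>0$ there is a compact set $K\subset X\setminus E$ such that $\sup_{x\in X}d_t(x,K)\le\ve$ for all large $t$.
\end{prop}

\begin{proof}
It suffices to treat points $x$ in a fixed small neighborhood of a component $E_j$. All estimates below are uniform in $x$. Let $b$ be the constant given by Proposition \ref{profile} for $E_j$.

By the Weierstrass preparation theorem, $x$ is the center of a coordinate disc $\{|w|<r_0\}$ of fixed radius on which
\[
\rho=\sum_lc_l\log|w-w_l|^2+O(1).
\]
Here the $w_l$ are bounded, each $c_l$ is one of the $a_i$, and there are at most $n$ terms, with $n$ fixed. Put $P(s)=2\sum_lc_l\max(s,\log|w_l|)$. The mean of $|\log|1-\zeta e^{i\vartheta}||$ is bounded for $|\zeta|\le1$. So the mean of $|\rho-P(s)|$ on $\{|w|=e^s\}$ is bounded, and that of $|\rho|$ is at most $C|s|$.

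We apply Lemma \ref{length} to a fixed local potential of $\chi$ plus $\vp(t)=\psi+u$. Fix a large integer $k_0$ and a small $\kappa>0$. We estimate the average length of the rays from $x$ to the circle $\{\log|w|=-2^{k_0}\}$ in three ranges.

(1) For $s\le-At$, with $A$ large and fixed, the length tends to zero by \eqref{exp}.

(2) The range $-\kappa t\le s\le-2^{k_0}$ is covered by the $I_k$ with $k\ge k_0$ and $2^k\le\kappa t$. By Propositions \ref{rate} and \ref{modulus}, on $2I_k$ the function $M$ is within $C(2^{-k}+t^{-1/12}+2^k/t)$ of a constant. These intervals contribute at most
\[
C\big(2^{-k_0/2}+t^{-1/24}\log t+\sqrt\kappa\big).
\]

(3) Cover the range $-At\le s\le-\kappa t$ by at most $A/\kappa$ intervals $I$ of the form $[-(l+1)\kappa t,-l\kappa t]$, with $l\ge1$. By Propositions \ref{modulus} and \ref{profile}, on their doubles
\[
M(s)=\text{const}+b\max\big(P(s)/t,-1\big)+o(1)\qquad\text{as }t\to\infty .
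\]
The middle term is piecewise affine, with at most $n+1$ corners and slope at most $C/t$. If $2I$ contains no corner, then $\ell(I)=o(1)$. There are at most $3(n+1)$ other intervals, and for these $\ell(I)\le C\sqrt\kappa+o(1)$.

Altogether the average length is at most $C(2^{-k_0/2}+\sqrt\kappa)+o(1)$, with $C$ independent of $k_0$ and $\kappa$. Choose them so that this is less than $\ve/3$ for large $t$. By Chebyshev's inequality, some ray has length at most $\ve$ and ends in the compact set $\{|\rho|\le C2^{k_0}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Propositions \ref{c0}, \ref{rate} and \ref{modulus}. Part (iii) follows from Propositions \ref{rate} and \ref{profile}, since $\rho-\rho_j$ is bounded near $E_j$. The converse is Proposition \ref{converse}.

By Proposition \ref{limit}, $(X,d_\infty)$ has the usual topology. It is compact, so it is the completion of $(X\setminus E,\chi_\psi)$. It remains to prove that $d_t\to d_\infty$ uniformly. By \eqref{dir} and Proposition \ref{c0},
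\begin{equation}\label{almost}
\chi_{\vp(t)}\ge(1-Ct^{-1/2})\,\omega .
\end{equation}

Let $K$ be as in Proposition \ref{dense}. Local smooth convergence gives $d_t\le d_\infty+o(1)$ uniformly on $K\times K$. For large $t$, every point lies within $d_t$-distance $\ve$ of a point of $K$, and so within $d_\omega$-distance $2\ve$ of that point. Since $d_\infty$ is uniformly continuous and $\ve$ is arbitrary, $d_t\le d_\infty+o(1)$ uniformly on $X\times X$.

For the opposite inequality, suppose that $t_k\to\infty$, $x_k\to x$, $y_k\to y$ and $d_{t_k}(x_k,y_k)\to\ell$. We must show that $d_\infty(x,y)\le\ell$. Parametrize minimizing geodesics from $x_k$ to $y_k$ on $[0,1]$ with constant speed. By \eqref{almost}, a subsequence converges uniformly to a path $\gamma$ with $d_\omega(\gamma(s),\gamma(s'))\le\ell|s-s'|$. We claim that
\begin{equation}\label{path}
d_\infty(\gamma(s),\gamma(s'))\le\ell\,(s'-s)\qquad\text{for all }s<s' .
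\end{equation}

If $\gamma([s,s'])$ misses $E$, this follows from local smooth convergence. By continuity it also holds if only $\gamma((s,s'))$ misses $E$.

Next suppose that $\gamma([s,s'])$ lies in a neighborhood $V$ as in Proposition \ref{limit}. Splitting the interval at the first and last times at which $\gamma$ lies in $E$, we get \eqref{path} with an extra factor $1+\ve$. By subdividing, and letting $\ve\to0$, we get \eqref{path} whenever $\gamma([s,s'])$ contains no singular point of $E$.

In general we use induction on the number of singular points in $\gamma([s,s'])$. Discard the loop between the first and last visits to one of them, and apply the induction hypothesis and continuity to the two remaining arcs. This proves \eqref{path}, and hence (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $|s|=\prod|s_i|$ and $\vp_0=\ve\log(|s|^2+e^{-A/\ve})$, where $A$ is large. For small $\ve$ we have $\chi_{\vp_0}>0$, $|\vp_0|\le A$ and $|\vp_0|\le C\ve(1+|\rho|)$. By the Chern--Levine--Nirenberg inequality, $|\mathcal I(\vp_0)|\le1$ once $\ve$ is small in terms of $A$. Then $\vp_\infty$ is bounded independently of $A$.

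On the other hand $\vp_0=-A$ on $E$, and $\int_{C_i}\vp\,\omega$ is nonincreasing by \eqref{diss}. Part (iii) of the Main Theorem gives $b_j\ge A-C$ for every $j$. When $b_j>0$, the pointwise limit of $\vp(t)$ is discontinuous along $E_j$.
\end{proof}

\section{Further questions}\label{s:q}

\begin{question}
We have shown that \eqref{flat} is necessary for bounded potentials, but not that it is necessary for bounded diameter. Does the diameter tend to infinity whenever \eqref{flat} fails? Here is a nef test case. Blow up $\mathbb P^2$ at ten smooth points of a nodal cubic. Let $\Gamma$ be the strict transform of the cubic and $H$ the pullback of a line. The class of $H+3\Gamma$ is nef and big, with $E=\Gamma$. It satisfies \eqref{flat} only if the restriction of $\mathcal O(H+3\Gamma)$ lies on the unit circle of $\mathrm{Pic}^0(\Gamma)\cong\mathbb C^*$.
\end{question}

\begin{question}
For which initial data do all the $b_j$ vanish? By Theorem \ref{main}, these are exactly the data for which the potentials converge uniformly.
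\end{question}

\begin{question}
Does Gromov--Hausdorff convergence hold in higher dimensions, under the hypothesis for which \cite{FZ} proves the $C^0$ estimate?
\end{question}

\end{document}
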